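\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ssll}{\mathfrak{sl}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Short Construction of the\\ Quantum Lie Algebras of Type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyubashenko and Sudbery found a quantum Lie algebra of dimension $n^2-1$
inside the quantised enveloping algebra of $\ssll(n)$. Their theorem is proved
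here from the defining relations and the $n$-dimensional representation alone.
The constant which normalises the Jacobi identity comes from a calculation of a
few lines in $U_q(\ssll(2))$, and the proof applies at roots of unity.
\end{abstract}

\section{Introduction}

A Lie algebra lies inside its enveloping algebra as a subspace closed under the
adjoint action. Lyubashenko and Sudbery \cite[Theorem 2.3]{LS} showed that for
$\ssll(n)$ this survives quantisation: unless $q$ is a $2n$th root of unity or a
primitive twelfth root of unity, the quantised enveloping algebra has a subspace
$L$ of dimension $n^2-1$ on which the adjoint bracket obeys deformed
antisymmetry and Jacobi axioms. Our aim is to prove this directly from the
generators and relations.

The space $L$ is the kernel of the counit in the adjoint module $\Lb$ generated
by a certain group-like element $t$. Two facts are needed. One is that $\Lb$ is
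a copy of the $n\times n$ matrices. The other is that the central element $C$
corresponding to the unit matrix acts on $L$ as a non-zero scalar. In \cite{LS}
the first is taken from the structure theory of Joseph and Letzter \cite{JL}.
The second occupies an appendix, in which $C$ is expanded as a sum of $n$ terms
and the action of each term is found. That proof also uses complete
reducibility, which is unavailable at roots of unity, together with Schur's
lemma and the absence of zero divisors.

None of this is needed here. The Serre relations give $\dim\Lb\le n^2$, and
equality holds because in the $n$-dimensional representation $t$ differs from a
scalar by a matrix of rank one. For the second fact we study the operator
$x\mapsto[x,t]$ instead of $x\mapsto[C,x]$. It commutes with the copy of
$U_q(\ssll(n-1))$ which centralises $t$, and so it is determined by a
calculation in $U_q(\ssll(2))$. Its eigenvalues on $L$ are $1-q^{-2}$, $1-q^2$
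and their product. The required scalar turns out to be
\[
1-(1-q^{-2})(1-q^2)=q^2-1+q^{-2},
\]
which explains why it does not depend on $n$. The same eigenvalues yield the
antisymmetry axiom.

Three points about the scope of the proof should be noted.

1. The bracket and antisymmetriser are exactly those of \cite{LS}. The general
Hopf algebra argument of Section 2 is also theirs, and is given in full with two
small changes. The simplification lies in verifying its hypotheses.

2. We assume $q^{2n}\ne1$ and $q^2-1+q^{-2}\ne0$, over any field. In
characteristic other than 2 or 3 these are precisely the conditions quoted above.

3. These conditions admit $q^2=-1$ when $n$ is odd. At this value, for $n\ge5$,
the Serre relations define too large an algebra, and the space considered in
\cite{LS} has the wrong dimension. The theorem holds there once the algebra is
defined by specialisation. The bare existence statement also remains true for
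the larger algebra.

Section 2 gives the axioms and a criterion for them to hold in a Hopf algebra.
In Section 3 the theorem is deduced from two lemmas, which are proved in
Section 4. The appendix deals with $q^2=-1$.

The other known approach to $\Lb$ is through $R$-matrices \cite{SWZ,DHGZ}, where
$C$ appears as a quantum trace. Gomez and Majid \cite[Section 5.3]{GM} recover
the quantum Lie algebra in this way, after developing the theory of split
braided Lie algebras; Gurevich and Saponov \cite{GS} give a related treatment for
Hecke symmetries. We use no $R$-matrix, but several of our ingredients have
precedents. The description of $L$ by the counit is in \cite{GM}. The map $\phi$
of Section 4 is the counterpart of the vector representation of the modified
reflection equation algebra in \cite{GS}. Letting raising and lowering operators
commute modulo shorter words is an elementary form of the filtration method of
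\cite{JL}. The invariance of $t$ under a Levi subalgebra is familiar from quantum
flag manifolds \cite{Kr}. We have not found Lemma \ref{right}, or its use to
determine the action of $C$, in earlier work.

{\em Notation.}\quad In a Hopf algebra, with $\Delta(u)=\sum u_{(1)}\ox u_{(2)}$,
the adjoint action is written in any of the forms
\[
u\cdot x=[u,x]=\ad u(x)=\sum u_{(1)}xS(u_{(2)}).
\]
Products are taken before the dot, so $uv\cdot x=u\cdot(v\cdot x)$. We have
$\eps(u\cdot x)=\eps(u)\eps(x)$. An element $x$ of a module is {\em invariant}
if $u\cdot x=\eps(u)x$ for all $u$. Multiplication in any algebra is denoted by
$m$, and $[2]=q+q^{-1}$.

\section{Quantum Lie Algebras in a Hopf Algebra}

\begin{defn}[\cite{LS}]
Let $L$ be a vector space over a field $\K$, with linear maps
$\beta:L\ox L\to L$ and $\gamma:L\ox L\to L\ox L$. Put
$\ad_Lx\,(y)=\beta(x\ox y)$. Then $(L,\beta,\gamma)$ is a {\em quantum Lie
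algebra} if it satisfies

\noindent 1. Antisymmetry: $\ker\gamma\subseteq\ker\beta$.

\noindent 2. The Jacobi identity:
$\ad_L\circ\,\beta=m\circ(\ad_L\ox\ad_L)\circ\gamma$, as maps $L\ox L\to\End L$.
\end{defn}

Let $t$ be a group-like element of a Hopf algebra $\HH$. The subspaces
\begin{equation}\label{L}
\Lb=\HH\cdot t,\qquad L=\Lb\cap\ker\eps
\end{equation}
are stable under the adjoint action, so $\beta(x\ox y)=[x,y]$ is a bracket on
$L$.

\begin{thm}\label{general}
Suppose that $\Lb$ contains an invariant element $C$ with $\eps(C)=1$. Then $C$
is central, $\Lb=\K C\oplus L$, and
\begin{equation}\label{sigma}
\sigma(x\ox y)=\sum[x_{(1)},y]\ox\bigl(x_{(2)}-\eps(x_{(2)})C\bigr)
\end{equation}
defines a map $L\ox L\to L\ox L$ for which
\begin{equation}\label{comm}
xy-m\circ\sigma(x\ox y)=C[x,y]\qquad(x,y\in L).
\end{equation}
Suppose also that
\begin{itemize}
\item[\rm(a)] there is a scalar $c\ne0$ with $[C,x]=cx$ for all $x\in L$;
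\item[\rm(b)] the map $x\mapsto[x,t]$ is injective on $L$.
\end{itemize}
Then $L$ is a quantum Lie algebra with the adjoint bracket and
$\gamma=(1-\sigma)/c$.
\end{thm}

\begin{proof}
The antipode axiom gives
\begin{equation}\label{product}
xy=\sum[x_{(1)},y]\,x_{(2)}\qquad(x,y\in\HH).
\end{equation}
Taking $y=C$ shows that $C$ is central. The map $x\mapsto x-\eps(x)C$ projects
$\Lb$ onto $L$, with kernel $\K C$. Since $t$ is group-like,
\[
\Delta(u\cdot t)=\sum u_{(1)}tS(u_{(3)})\ox(u_{(2)}\cdot t)\;\in\;\HH\ox\Lb .
\]
Hence $\sigma$ takes values in $L\ox L$, and \eqref{comm} follows from
\eqref{product} and the counit axiom.

Let both sides of \eqref{comm} act on $L$. By (a) the right-hand side acts as
$c\,\ad_L[x,y]$, and division by $c$ gives the Jacobi identity.

Now let $\gamma(\xi)=0$ and put $y=\beta(\xi)\in L$. The Jacobi identity gives
$[y,L]=0$, and $[y,C]=\eps(y)C=0$. Since $t\in\K C\oplus L$, we get $[y,t]=0$.
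By (b), $y=0$.
\end{proof}

Equation \eqref{comm} is the relation of \cite[Theorem 2.2]{LS}. Our two changes
to their argument are the use of the counit to split $\Lb$, and the use of (b)
in place of the absence of zero divisors.

\section{The Quantum Lie Algebra $\ssll(n)_q$}

We keep the conventions of \cite{LS}. Let $n\ge2$, and let
$\lambda_1,\dots,\lambda_n$ be the weights of the defining representation of
$\ssll(n)$, with
$\langle\lambda_a,\lambda_b\rangle=\frac12(\delta_{ab}-\frac1n)$. The simple roots
are $H_i=\lambda_i-\lambda_{i+1}$ for $1\le i<n$, and $\langle H_i,H_i\rangle=1$.
Fix a non-zero $q^{1/2}\in\K$ with $q^2\ne1$.

The simply-connected quantised enveloping algebra $\UU$ is generated by elements
$E_i$, $F_i$ and the group algebra of the weight lattice, whose basis elements
are written $q^\mu$. With $k_i=q^{H_i}$, the relations are
\begin{gather}
q^\mu E_iq^{-\mu}=q^{\langle\mu,H_i\rangle}E_i,\qquad
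q^\mu F_iq^{-\mu}=q^{-\langle\mu,H_i\rangle}F_i,\label{torus}\\
E_iF_j-F_jE_i=\delta_{ij}\,\frac{k_i^2-k_i^{-2}}{q-q^{-1}},\label{EF}
\end{gather}
together with the Serre relations
\begin{equation}\label{Serre}
\begin{aligned}
E_iE_j&=E_jE_i&&(|i-j|>1),\\
E_i^2E_j+E_jE_i^2&=[2]E_iE_jE_i&&(|i-j|=1),
\end{aligned}
\end{equation}
and the same relations among the $F_i$. (If $q^2=-1$ and $n>3$, we take $\UU$ to
be the specialised algebra described in the appendix.) The $q^\mu$ are
group-like. For $X=E_i$ or $F_i$ we have $\Delta(X)=X\ox k_i^{-1}+k_i\ox X$ and
$\eps(X)=0$, while $S(E_i)=-q^{-1}E_i$ and $S(F_i)=-qF_i$. Thus
$q^\mu\cdot x=q^\mu xq^{-\mu}$ and
\begin{equation}\label{ad}
E_i\cdot x=E_ixk_i-q^{-1}k_ixE_i,\qquad F_i\cdot x=F_ixk_i-qk_ixF_i.
\end{equation}

The defining representation is given in terms of matrix units by
\[
\pi(E_i)=e_{i,i+1},\qquad\pi(F_i)=e_{i+1,i},\qquad
\pi(q^\mu)=\sum_aq^{\langle\mu,\lambda_a\rangle}e_{aa}.
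\]
This involves a root $q^{1/2n}$, which we take in an extension of $\K$ if
necessary. The root cancels from the action
$u\cdot X=\sum\pi(u_{(1)})X\pi(Su_{(2)})$ on matrices, so $M_n(\K)$ is a
$\UU$-module. The unit matrix $I$ is invariant. The quantum trace is
$\tr_qX=\sum_aq^{2a-2}X_{aa}$.

From now on $\Lb$ and $L$ are defined by \eqref{L} with $\HH=\UU$ and
\[
t=q^{-4\lambda_1}.
\]

\begin{thm}\label{main}
Suppose that $q^{2n}\ne1$ and $c=q^2-1+q^{-2}\ne0$. Then $L$ has dimension
$n^2-1$, and is isomorphic as a $\UU$-module to the space of matrices with zero
quantum trace. There is a central element $C\in\Lb$ with $\eps(C)=1$ which acts
on $L$ as the scalar $c$. With the adjoint bracket and the antisymmetriser
$\gamma=(1-\sigma)/c$ given by \eqref{sigma}, $L$ is a quantum Lie algebra.
\end{thm}

The proof rests on two lemmas, which need only $q^2\ne1$. For $1\le i,j\le n$ put
\[
A_i=E_{i-1}\cdots E_1,\qquad B_j=F_{j-1}\cdots F_1,\qquad x_{ij}=A_iB_j\cdot t,
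\]
where $A_1=B_1=1$, so that $x_{11}=t$.

\begin{lemma}\label{basis}
The $x_{ij}$ form a basis of $\Lb$. There is an isomorphism of $\UU$-modules
$\phi:\Lb\to M_n(\K)$ such that $\eps=\tr_q\circ\,\phi$.
\end{lemma}

\begin{lemma}\label{right}
We have $[t,t]=t$, and for $i,j\ge2$,
\[
[x_{i1},t]=(1-q^{-2})x_{i1},\qquad[x_{1j},t]=(1-q^2)x_{1j},\qquad
[x_{ij},t]=\kappa x_{ij},
\]
where $\kappa=(1-q^{-2})(1-q^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We check the hypotheses of Theorem \ref{general}. Since
$\tr_qI=(q^{2n}-1)/(q^2-1)\ne0$, we can put
\[
C=\phi^{-1}(I)/\tr_qI.
\]
This is invariant and has $\eps(C)=1$. By Lemma \ref{basis},
$\phi(L)=\ker\tr_q$, and the $n^2-1$ elements $x_{ij}$ other than $t$ form a basis
of $L$. They are eigenvectors of $x\mapsto[x,t]$ with non-zero eigenvalues, by
Lemma \ref{right}. This proves (b).

Conjugation by $t$ multiplies $x_{i1}$ by $q^{-2}$ and $x_{1j}$ by $q^2$, for
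$i,j\ge2$, and fixes the other basis elements. It also fixes $t-C$, which lies
in $L$. Hence $t-C$ is a combination of the $x_{ij}$ with $i,j\ge2$, and Lemma
\ref{right} gives $[t-C,t]=\kappa(t-C)$. As $[t,t]=t$ and $1-\kappa=c$, this says
that
\[
[C,t]=ct+\kappa C.
\]
Any $x\in L$ is of the form $u\cdot t$ with $\eps(u)=0$. Since $C$ is central and
invariant,
\[
[C,x]=u\cdot[C,t]=cx+\kappa\,\eps(u)C=cx.
\]
This proves (a).
\end{proof}

Because $c\ne1$, the spaces $\K C$ and $L$ are distinct eigenspaces of $\ad C$.
So $\K C$ contains every invariant element of $\Lb$, and $L$ is the only submodule
complementary to it. Thus $C$, $L$ and $\sigma$ coincide with the $C_\lambda$,
$L_\lambda$ and $\sigma$ of \cite{LS}.

For $n=2$, in the notation of \cite[Section 3]{LS}, we have
$t=C-(q-q^{-1})X_0$. Lemma \ref{right} then reads
$[X_\pm,X_0]=\mp q^{\mp1}X_\pm$ and $[X_0,X_0]=(q-q^{-1})X_0$, in agreement with the
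table of brackets given there.

\section{Proofs of Lemmas \ref{basis} and \ref{right}}

For $r\ge2$ the elements $E_r$ and $F_r$ commute with $t$, so \eqref{ad} gives
\begin{equation}\label{Levi}
E_r\cdot t=F_r\cdot t=0\qquad(r\ge2).
\end{equation}
Write $E,F,k$ for $E_1,F_1,k_1$. Then $tE=q^{-2}Et$ and $tF=q^2Ft$, and $tk^2$
commutes with both $E$ and $F$. From \eqref{ad},
\begin{equation}\label{rankone}
\begin{aligned}
x_{21}&=E\cdot t=(1-q^{-2})\,Etk,\\
x_{12}&=F\cdot t=(1-q^2)\,Ftk,\\
x_{22}&=EF\cdot t=(1-q^2)(EF-q^{-2}FE)\,tk^2.
\end{aligned}
\end{equation}
Also $E\cdot(Etk)=E^2tk^2-Etk^2E=0$, and likewise for $F$, so that
\begin{equation}\label{square}
E^2\cdot t=F^2\cdot t=0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{basis}]
{\em Step 1. A word in the $E_r$ annihilates $t$ unless it is one of the $A_i$.
A word in the $F_r$ annihilates $t$ unless it is one of the $B_j$.}

We assume here that $[2]\ne0$; the remaining case is in the appendix. Put
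$a_i=A_i\cdot t$. It is enough to show that $E_r\cdot a_i=0$ whenever $r\ne i$.
For $i=1$ this is \eqref{Levi}. Suppose that it holds for $a_1,\dots,a_i$, and
consider $E_r\cdot a_{i+1}=E_rE_i\cdot a_i$ with $r\ne i+1$. If $|r-i|>1$, this
vanishes because $E_r$ commutes with $E_i$. If $r=i=1$, it vanishes by
\eqref{square}. If $r=i>1$, then \eqref{Serre} gives
\[
E_i\cdot a_{i+1}=E_i^2E_{i-1}\cdot a_{i-1}
=\bigl([2]E_iE_{i-1}-E_{i-1}E_i\bigr)E_i\cdot a_{i-1}=0.
\]
Finally, if $r=i-1$, then
\begin{equation}\label{divide}
[2]\,E_r\cdot a_{i+1}=[2]\,E_rE_iE_r\cdot a_r
=E_r^2E_i\cdot a_r+E_iE_r\cdot a_i=0.
\end{equation}
The argument for the $F_r$ is identical.

\smallskip
{\em Step 2. The $x_{ij}$ span $\Lb$.}

Let $w$ be a word in the $E_r$ and $F_r$. By \eqref{torus}, every $q^\mu$ acts on
$w\cdot t$ as a scalar. Hence the elements $w\cdot t$ span $\Lb$. Moreover, by
\eqref{EF}, interchanging adjacent letters $E_r$ and $F_s$ in $w$ changes
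$w\cdot t$ by a multiple of $w'\cdot t$, where $w'$ is a shorter word. Let $w_E$
and $w_F$ be the words formed by the $E$s and by the $F$s of $w$, in their original
order. Modulo the contributions of shorter words,
\[
w\cdot t\;\equiv\;w_Ew_F\cdot t\;\equiv\;w_Fw_E\cdot t.
\]
By Step 1, one of the last two elements is zero unless $w_E=A_i$ and $w_F=B_j$ for
some $i,j$. In that case the middle one is $x_{ij}$. The claim follows by
induction on the length of $w$.

\smallskip
{\em Step 3. The isomorphism.}

The maps $\pi$ and $x\mapsto\eps(x)I$ both intertwine the adjoint action with the
action on matrices. So therefore does
\[
\phi(x)=\frac{q^{-2/n}\pi(x)-\eps(x)I}{q^{-2}-1}.
\]
Since $\pi(t)=q^{2/n}\diag(q^{-2},1,\dots,1)$, we have $\phi(t)=e_{11}$. Thus
$\phi(\Lb)$ is the submodule of $M_n(\K)$ generated by $e_{11}$. By \eqref{ad},
\begin{equation}\label{matrices}
\begin{aligned}
F_a\cdot e_{a1}&=e_{a+1,1}\,\pi(k_a),\\
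E_b\cdot e_{ab}&=\delta_{a,b+1}\,q^{1/2}e_{bb}-q^{-1}\pi(k_b)\,e_{a,b+1}.
\end{aligned}
\end{equation}
The matrices $\pi(k_a)$ are diagonal and invertible. So the first formula
produces all matrix units in the first column, and the second produces each
column from the preceding one. Hence $\phi$ maps $\Lb$ onto $M_n(\K)$. By Step 2
it is an isomorphism, and the $x_{ij}$ are a basis.

The functional $\tau=\eps\circ\phi^{-1}$ has $\tau(e_{11})=1$ and vanishes on the
left-hand sides of \eqref{matrices}. It therefore vanishes on the off-diagonal
matrix units, and the case $a=b+1$ gives $\tau(e_{b+1,b+1})=q^2\tau(e_{bb})$. Thus
$\tau=\tr_q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{right}]
Every $q^\mu$ fixes $t$. Hence $[t,t]=t$, and $FE\cdot t=EF\cdot t$ by \eqref{EF}.
Letting the right-hand sides of \eqref{rankone} act on $t$, we obtain
\begin{align*}
[x_{21},t]&=(1-q^{-2})\,E\cdot t=(1-q^{-2})\,x_{21},\\
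[x_{12},t]&=(1-q^2)\,F\cdot t=(1-q^2)\,x_{12},\\
[x_{22},t]&=(1-q^2)(EF-q^{-2}FE)\cdot t=\kappa\,x_{22}.
\end{align*}
For $r\ge2$ and any $x\in\UU$, \eqref{ad} and \eqref{Levi} give
\[
[E_r\cdot x,\,t]=(E_rxk_r-q^{-1}k_rxE_r)\cdot t=E_r\cdot[x,t],
\]
and similarly for $F_r$. So these generators preserve the eigenspaces of
$x\mapsto[x,t]$. For $i,j\ge2$ we have
\begin{gather*}
x_{i1}=E_{i-1}\cdots E_2\cdot x_{21},\qquad x_{1j}=F_{j-1}\cdots F_2\cdot x_{12},\\
x_{ij}=E_{i-1}\cdots E_2F_{j-1}\cdots F_2\cdot x_{22},
\end{gather*}
the last because $E_1$ commutes with $F_2,\dots,F_{j-1}$. The lemma follows.
\end{proof}

\section{Appendix. The Value $q^2=-1$}

The assumption $[2]\ne0$ was used only to cancel a factor in \eqref{divide}. That
equation does not occur for $n=2$. For $n=3$ it occurs only with $r=1$, and there
\eqref{ad} gives directly
\[
E_1E_2E_1\cdot t=-q^{-1}(1-q^{-2})
\bigl(E_1^2E_2-[2]E_1E_2E_1+E_2E_1^2\bigr)\,tk_1^2k_2=0.
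\]
The same holds for the $F$s, with $q$ and $q^{-1}$ interchanged.

For $n>3$ and $q^2=-1$ we define $\UU$ by specialisation, in the manner of De
Concini and Kac \cite{DK}. Form the quantised enveloping algebra over $\K(v)$, with
an indeterminate $v$ in place of $q^{1/2}$. Let $R\subset\K(v)$ be the ring of
functions regular at $v=q^{1/2}$, and let $\UU_R$ be the $R$-subalgebra generated by
the $E_i$, $F_i$ and $q^\mu$. Put
\[
\UU=\UU_R/(v-q^{1/2})\,\UU_R.
\]
This is a Hopf algebra satisfying all the relations of Section 3. The
representation $\pi$ specialises to it, since its matrix entries on the
generators are Laurent polynomials in $v^{1/n}$. The identities of Step 1 hold over
$\K(v)$, hence in $\UU_R$, hence in $\UU$. The rest of the proof of Theorem
\ref{main} is unchanged.

This convention is necessary; the need for additional quartic relations at this
value is known from the theory of Nichols algebras \cite{AD}. Let $\UU'$ be the
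algebra defined by the relations of Section 3 alone, with $q^2=-1$ and $n>3$. In
$\UU'$ we have
\[
y=E_2E_3E_2E_1\cdot t=P\,tk_1k_2^2k_3,
\]
where $P$ is a combination of words in which $E_2E_3E_2E_1$ has coefficient
$1-q^{-2}\ne0$. When $[2]=0$, no monomial occurring in \eqref{Serre} is a
consecutive subword of $E_2E_3E_2E_1$. So $P\ne0$ in the algebra $\UU^+$ presented
by the $E_i$ and \eqref{Serre}. By the triangular decomposition
\cite[Chapter 4]{Jan}, $\UU^+$ embeds in $\UU'$, and so $y\ne0$. But
$\phi(y)=E_2E_3E_2E_1\cdot e_{11}=0$, and $\phi$ is still surjective. Hence
$\dim(\UU'\cdot t)>n^2$, and the construction of \cite{LS} does not give dimension
$n^2-1$ in $\UU'$.

If one asks only for some quantum Lie algebra of dimension $n^2-1$ in $\UU'$, one
exists for a trivial reason. The element $z=k_1^8$ is central and group-like, so
the adjoint bracket vanishes on the span of $z^r-1$ for $1\le r<n^2$, and both
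axioms hold with $\gamma=0$. Thus the literal statement of
\cite[Theorem 2.3]{LS} holds with either definition of the algebra.

\end{document}
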